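\documentclass{amsart}
\usepackage{amssymb,enumitem,hyperref}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\set}[2]{\{ #1 \mid #2 \}}
\newcommand{\embeds}{\sqsubseteq}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Aut}[1]{\mathrm{Aut}(#1)}
\newcommand{\Subg}[1]{\mathrm{Subg}(#1)}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bD}{\boldsymbol{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short proof of the universality of group embeddability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03E15; Secondary: 20F16}
\keywords{Borel reducibility; invariant universality; group embeddability; metabelian groups; Polish groups}

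\begin{abstract}
We give a short proof of the theorem of Calderoni and Motto Ros that embeddability between countable groups is an invariantly universal analytic quasi-order, together with its versions for Polish groups and for separable groups with a bounded bi-invariant complete metric. Unique factorization of polynomials takes the place of small cancellation theory, and the Lusin--Novikov theorem takes the place of the usual criterion for invariant universality. The proof shows that torsion-free metabelian groups suffice.
\end{abstract}

\maketitle

\section{Introduction}

The setting of this paper is the theory of analytic quasi-orders, that is, of reflexive and transitive relations $R$ on a standard Borel space $X$ which are analytic subsets of $X^2$. Given two of them, $(X,R)$ and $(Y,S)$, a \emph{Borel reduction} of $R$ to $S$ is a Borel map $f\colon X\to Y$ satisfying
\[
x\mathrel{R}x' \iff f(x)\mathrel{S}f(x') \qquad (x,x'\in X).
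\]
One writes $R\leq_B S$ if such a map exists, and $R\sim_B S$ if there are Borel reductions in both directions. An analytic quasi-order is \emph{complete} if all the others Borel reduce to it.

Louveau and Rosendal~\cite{LouRos} proved that embeddability between countable graphs is complete. Friedman and Motto Ros~\cite{FriMot} then showed that its restrictions to isomorphism-invariant Borel classes realize every analytic quasi-order up to $\sim_B$. This stronger property was later given a name.

\begin{definition}[\cite{CamMarMot}]
Let $S$ be an analytic quasi-order on $Y$ and $E\subseteq S$ an analytic equivalence relation. Then $S$ is \emph{invariantly universal} with respect to $E$ if each analytic quasi-order $R$ satisfies $R\sim_B S\restriction B$ for some $E$-invariant Borel set $B\subseteq Y$.
\end{definition}

Below, $S$ is always a notion of embeddability and $E$ is the matching notion of isomorphism.

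For countable groups, completeness of embeddability is due to Williams~\cite{Wil14}, who coded graphs into small cancellation presentations. Calderoni and Motto Ros proved invariant universality~\cite[Theorem~3.5]{CalMot}, and extended it to Polish groups and to metric groups~\cite[Section~4]{CalMot}. They start from Williams' theorem, determine the automorphisms of his groups by means of the torsion theorem of small cancellation theory, and show that the automorphism group is a Borel function of the graph on a special family of rigid trees. This allows them to apply a criterion of Camerlo, Marcone and Motto Ros~\cite[Theorem~4.2]{CamMarMot}. Williams' groups are also behind the uncountable analogue in~\cite{CalMilMot}. A second proof for countable groups is contained in recent work of Genevois and Paolini~\cite[Theorem~1.6]{GenPao}, which treats epimorphisms and arbitrary homomorphisms as well; it uses the same trees, and small cancellation over free products. For torsion-free abelian groups, embeddability is complete by Calderoni and Thomas~\cite{CalTho}, and pure embeddability by Paolini and Shelah~\cite{PaoShe}.

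Here we deduce the theorem of Calderoni and Motto Ros directly from that of Louveau and Rosendal. We use no small cancellation theory, no special family of graphs, and no earlier result on invariant universality. Our groups consist of affine maps $z\mapsto uz+a$, where $u$ is a Laurent monomial and $a$ lies in a ring obtained from the Laurent polynomials by inverting certain binomials. The inverted binomials carry the information, and unique factorization shows that group embeddings preserve it. Moreover, the groups are pairwise nonisomorphic and have only countably many automorphisms, so that the Lusin--Novikov theorem provides both the invariant Borel set and the reduction from it.

Several of the ideas involved are borrowed. Making structures rigid by means of a well-order, so that their isomorphic copies form a Borel set, is the method of~\cite{FriMot}; our Lemma~\ref{lem:col} and our use of the Lusin--Novikov theorem are variations on it. Coding by infinite divisibility is classical for torsion-free abelian groups, where the divisors are prime numbers rather than polynomials (see e.g.~\cite{Hjo,DowMon,PaoShe}). It is also classical that the multiplication of a ring can be read off from conjugation in its affine group. Finally, the passage to topological groups through discrete ones follows~\cite{CalMot}.

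Section~\ref{sec:prelim} recalls the two results on which the proof rests and replaces graphs with colorings of pairs of natural numbers. Section~\ref{sec:ctble} contains the main result, for which torsion-free metabelian groups turn out to be enough (Theorem~\ref{thm:main}). Section~\ref{sec:top} derives the statements about Polish groups and metric groups (Theorems~\ref{thm:polish}, \ref{thm:metric} and~\ref{thm:cont}).

\section{Preliminaries}\label{sec:prelim}

Our reference for descriptive set theory is~\cite{Kec}. Countable sets carry the discrete topology. We write $X_{Gr}\subseteq 2^{\NN^2}$ and $X_{Gp}\subseteq 2^{\NN^3}$ for the Polish spaces of graphs and of groups with domain $\NN$, and $\embeds_{Gr}$ and $\embeds_{Gp}$ for the embeddability relations. An embedding of graphs is an injection preserving both adjacency and nonadjacency.

\begin{theorem}[{\cite[Theorem~3.1]{LouRos}}]\label{thm:LR}
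Every analytic quasi-order Borel reduces to $\embeds_{Gr}$.
\end{theorem}

\begin{theorem}[{Lusin--Novikov, \cite[Theorem~18.10]{Kec}}]\label{thm:LN}
Let $Y,Y'$ be standard Borel spaces, and let $P\subseteq Y\times Y'$ be a Borel set whose sections $P_y$, for $y\in Y$, are countable. Then the projection $B$ of $P$ to $Y$ is Borel, and there is a Borel map $s\colon B\to Y'$ with $(y,s(y))\in P$ for all $y\in B$.
\end{theorem}

By a \emph{coloring} we mean a function $c$ from the two-element subsets of $\NN$ to $\{3,5,7\}$. With the product topology, the colorings form a compact Polish space $X_{Col}$. An \emph{embedding} of $c$ into $d$ is a \emph{strictly increasing} map $\rho\colon\NN\to\NN$ such that $d\{\rho(m),\rho(n)\}=c\{m,n\}$ whenever $m\neq n$. We write $c\embeds_{Col}d$ if there is one. Notice that a surjective embedding must be the identity.

\begin{lemma}\label{lem:col}
Every analytic quasi-order $(X,R)$ has an injective Borel reduction $x\mapsto c_x$ to $\embeds_{Col}$.
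\end{lemma}

\begin{proof}
We may assume that $X$ is a Borel subset of $2^\NN$. Let $x\mapsto T_x$ be a Borel reduction of $R$ to $\embeds_{Gr}$. Fix $e\colon\NN\to\NN$ taking each value infinitely often, and put
\[
e_x(2n)=e(n),\qquad e_x(2n+1)=e(n)+x(n).
\]
Thus $e_x$ lists each vertex of $T_x$ infinitely often. Define
\[
c_x\{m,n\}=
\begin{cases}
3&\text{if } e_x(m)=e_x(n),\\
5&\text{if } e_x(m),e_x(n)\text{ are adjacent in }T_x,\\
7&\text{otherwise.}
\end{cases}
\]
The map $x\mapsto c_x$ is Borel. It is injective because $x(n)=0$ exactly when $c_x\{2n,2n+1\}=3$.

If $h$ embeds $T_x$ into $T_y$, choose recursively $\rho(0)<\rho(1)<\dotsb$ with $e_y(\rho(n))=h(e_x(n))$. Then $\rho$ embeds $c_x$ into $c_y$. Conversely, if $\rho$ embeds $c_x$ into $c_y$, choose for each $i$ some $n_i$ with $e_x(n_i)=i$. Since $\rho$ preserves the colors $5$ and $7$, the map $i\mapsto e_y(\rho(n_i))$ embeds $T_x$ into $T_y$.
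\end{proof}

\section{Embeddability between countable groups}\label{sec:ctble}

Let $\Lambda=\QQ[t_0^{\pm1},t_1^{\pm1},\dotsc]$ be the ring of Laurent polynomials in countably many variables, and let $F$ be its field of fractions. Let $U$ be the multiplicative group of Laurent monomials, i.e.\ the free abelian group on the $t_n$. Being a localization of a polynomial ring over $\QQ$, the ring $\Lambda$ is a unique factorization domain. Its units are the nonzero rational multiples of the elements of $U$.

All our groups are subgroups of the countable group
\[
\Aff=\set{z\mapsto uz+a}{u\in U,\ a\in F}
\]
of permutations of $F$. We call $u$ the \emph{slope} of $z\mapsto uz+a$, and write $\tau_a(z)=z+a$ and $\mu_u(z)=uz$. The slope is a homomorphism onto $U$, whose kernel consists of the \emph{translations} $\tau_a$. Hence all commutators are translations, and $\Aff$ is torsion-free and metabelian. If $g$ has slope $u$, then
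\begin{equation}\label{eq:conj}
g\tau_ag^{-1}=\tau_{ua}.
\end{equation}
In particular, the centralizer of a nontrivial translation is the group of translations.

To a coloring $c$ we attach a set of pairs, a subring of $F$, and a subgroup of $\Aff$:
\begin{align*}
S_c&=\set{(t_m,2)}{m\in\NN}\cup\set{(t_m/t_n,\,c\{m,n\})}{m<n},\\
A_c&=\Lambda\bigl[(v-q)^{-1}\bigm| (v,q)\in S_c\bigr],\\
G_c&=\set{z\mapsto uz+a}{u\in U,\ a\in A_c}.
\end{align*}
The first lemma says that divisibility in $A_c$ detects the set $S_c$.

\begin{lemma}\label{lem:div}
Let $u\in U\setminus\{1\}$ and let $p$ be a prime number. If some nonzero $a\in A_c$ is divisible in $A_c$ by all powers of $u-p$, then $(u,p)\in S_c$.
\end{lemma}

\begin{proof}
Since $u-p$ is neither zero nor a unit of $\Lambda$, it has a prime factor $\pi\in\Lambda$. This $\pi$ divides $v-q$ for some $(v,q)\in S_c$: otherwise the $\pi$-adic valuation would be nonnegative on $A_c$, and the valuation of $a$ would exceed every integer. Up to a unit, $v-q$ is a linear polynomial $t_m-2$ or $t_m-qt_n$, so it is irreducible in $\Lambda$. Therefore $v-q$ divides $u-p$ in $\Lambda$.

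Write $u=v^kw$, where $k\in\mathbb Z$ and $w\in U$ does not involve $t_m$. The substitution $t_m\mapsto 2$, respectively $t_m\mapsto qt_n$, is an endomorphism of $\Lambda$ which sends $v$ to $q$ and fixes $w$. It kills $v-q$, hence also $u-p$, so $q^kw=p$. As $p$ and $q$ are prime numbers, this gives $w=1$, $k=1$ and $q=p$. Thus $(u,p)=(v,q)$.
\end{proof}

\begin{proposition}\label{prop:groups}
For all colorings $c$ and $d$:
\begin{enumerate}[label={\upshape(\roman*)},leftmargin=2pc]
\item\label{i:emb} $G_c$ embeds into $G_d$ if and only if $c\embeds_{Col}d$;
\item\label{i:iso} if $G_c\cong G_d$, then $c=d$;
\item\label{i:aut} $\Aut{G_c}$ is countable.
\end{enumerate}
\end{proposition}

\begin{proof}
\ref{i:emb} If $\rho$ embeds $c$ into $d$, the field embedding $F\to F$ given by $t_n\mapsto t_{\rho(n)}$ sends $U$ into $U$ and $S_c$ into $S_d$, hence $A_c$ into $A_d$. Applying it to the coefficients of affine maps embeds $G_c$ into $G_d$.

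Conversely, let $\theta\colon G_c\to G_d$ be an embedding. The element
\[
\tau=\tau_{t_0-1}=\mu_{t_0}\tau_1\mu_{t_0}^{-1}\tau_1^{-1}
\]
and its image $\theta(\tau)$ are nontrivial commutators, so both are nontrivial translations. An element $g\in G_c$ commutes with $\tau$ if and only if $\theta(g)$ commutes with $\theta(\tau)$. That is, $g$ is a translation if and only if $\theta(g)$ is. Hence $\theta$ induces injective homomorphisms
\[
f\colon (A_c,+)\to(A_d,+)\qquad\text{and}\qquad\varphi\colon U\to U,
\]
where $\theta(\tau_a)=\tau_{f(a)}$, and $\theta$ sends maps of slope $u$ to maps of slope $\varphi(u)$. By~\eqref{eq:conj},
\begin{equation}\label{eq:semilinear}
f(ua)=\varphi(u)f(a)\qquad(u\in U,\ a\in A_c).
\end{equation}

Let $(v,q)\in S_c$. Additivity and~\eqref{eq:semilinear} give $f((v-q)a)=(\varphi(v)-q)f(a)$ for all $a\in A_c$, and therefore
\[
0\neq f(1)=(\varphi(v)-q)^k\,f\bigl((v-q)^{-k}\bigr)\qquad\text{for all }k\in\NN.
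\]
Since $\varphi(v)\neq1$, Lemma~\ref{lem:div} yields $(\varphi(v),q)\in S_d$. For $q=2$ this means that $\varphi(t_n)=t_{\rho(n)}$ for some map $\rho\colon\NN\to\NN$. For the remaining pairs it means that
\[
(t_{\rho(m)}/t_{\rho(n)},\,c\{m,n\})\in S_d\qquad\text{whenever }m<n,
\]
i.e.\ that $\rho(m)<\rho(n)$ and $d\{\rho(m),\rho(n)\}=c\{m,n\}$. So $\rho$ embeds $c$ into $d$.

\ref{i:iso} If $\theta$ is onto, then so is $\varphi$, and hence so is $\rho$. Thus $\rho$ and $\varphi$ are identity maps, and $c=d$.

\ref{i:aut} Let $\theta\in\Aut{G_c}$. We have just seen that $\varphi$ is the identity. The additive map $f$ is $\QQ$-linear, hence $\Lambda$-linear by~\eqref{eq:semilinear}. Clearing denominators, we get $f(a)=af(1)$ for all $a\in A_c$. Next, write $\theta(\mu_u)$ as $z\mapsto uz+b_u$. This map commutes with $\theta(\mu_{t_0})$, which amounts to
\[
(t_0-1)\,b_u=(u-1)\,b_{t_0}.
\]
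Since the maps $\tau_a$ and $\mu_u$ generate $G_c$, the automorphism $\theta$ is determined by the two elements $f(1)$ and $b_{t_0}$ of the countable ring $A_c$.
\end{proof}

The main result now follows quickly.

\begin{theorem}\label{thm:main}
Embeddability between countable groups is invariantly universal. In fact, for every analytic quasi-order $R$ there is an isomorphism-invariant Borel set $B\subseteq X_{Gp}$ of torsion-free metabelian groups such that $R\sim_B{\embeds_{Gp}\restriction B}$.
\end{theorem}

By the Lopez-Escobar theorem~\cite[Theorem~16.8]{Kec}, such a $B$ is the set of models on $\NN$ of an $\LL_{\omega_1\omega}$-sentence.

\begin{proof}
Let $X$ be the domain of $R$, and let $x\mapsto c_x$ be given by Lemma~\ref{lem:col}. By Proposition~\ref{prop:groups}\ref{i:emb},
\begin{equation}\label{eq:red}
x\mathrel{R}y\iff G_{c_x}\text{ embeds into }G_{c_y}.
\end{equation}
For each $g\in\Aff$ the set $\set{c}{g\in G_c}$ is open, because membership in $A_c$ is witnessed by finitely many pairs from $S_c$. So $x\mapsto G_{c_x}$ is a Borel map from $X$ to $2^{\Aff}$. Consider
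\[
P=\set{(H,x,\theta)\in X_{Gp}\times X\times\Aff^{\NN}}{\theta\text{ is an isomorphism of }H\text{ onto }G_{c_x}}.
\]
This set is Borel: it is defined by requiring that $\theta$ be an injective homomorphism from $H$ to $\Aff$, and that $g\in G_{c_x}\Leftrightarrow\exists n\,(\theta(n)=g)$ for every $g\in\Aff$. Its sections $P_H$ are countable. Indeed, given $H$ there is at most one possible $x$, by Proposition~\ref{prop:groups}\ref{i:iso} and the injectivity of $x\mapsto c_x$, and then there are countably many possible $\theta$, by Proposition~\ref{prop:groups}\ref{i:aut}.

By Theorem~\ref{thm:LN}, the isomorphism-invariant set
\[
B=\set{H\in X_{Gp}}{H\cong G_{c_x}\text{ for some }x\in X}
\]
is Borel, and so is the map sending $H\in B$ to the unique such $x$. By~\eqref{eq:red}, this map reduces ${\embeds_{Gp}\restriction B}$ to $R$. For the other direction, fix an enumeration of $\Aff$, list each $G_{c_x}$ in the induced order, and use this list to transfer its operation to $\NN$. The resulting map $X\to B$ is Borel, and by~\eqref{eq:red} it reduces $R$ to ${\embeds_{Gp}\restriction B}$.
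\end{proof}

\section{Topological groups}\label{sec:top}

As in~\cite{CalMot}, the remaining results are obtained by viewing countable groups as discrete ones. For a Polish group $\bW$, let $\Subg{\bW}$ be the standard Borel space of its closed subgroups. Its Borel structure is generated by the sets $\set{\bH}{\bH\cap V\neq\emptyset}$ with $V\subseteq\bW$ open. By the selection theorem~\cite[Theorem~12.13]{Kec}, we can fix Borel maps $\psi_k\colon\Subg{\bW}\to\bW$ such that $\set{\psi_k(\bH)}{k\in\NN}$ is a dense subset of $\bH$ for every $\bH$. The group $\bH$ is infinite exactly when this subset is, which is a Borel condition.

\begin{lemma}\label{lem:transfer}
Let $Z\subseteq\Subg{\bW}$ be a Borel set of infinite discrete groups, and let $j\colon\Aff\to\bW$ be an injective homomorphism with $j[G_c]\in Z$ for all colorings $c$. Then every analytic quasi-order $R$ is Borel bi-reducible with embeddability of abstract groups on some Borel set $B'\subseteq Z$ which is closed, within $Z$, under isomorphism of abstract groups.
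\end{lemma}

\begin{proof}
If $\bH\in Z$, the sequence $(\psi_k(\bH))_k$ lists all of $\bH$. Deleting repetitions and transferring the operation to $\NN$ gives a Borel map $h\colon Z\to X_{Gp}$ with $h(\bH)\cong\bH$. Take $x\mapsto c_x$ and $B$ from the proof of Theorem~\ref{thm:main}, and let $B'=h^{-1}(B)$. Then $h$ reduces embeddability on $B'$ to ${\embeds_{Gp}\restriction B}$, which Borel reduces to $R$. Conversely, $x\mapsto j[G_{c_x}]$ reduces $R$ to embeddability on $B'$ by~\eqref{eq:red}. It is Borel because $j[G_{c_x}]$ meets an open set $V$ if and only if $g\in G_{c_x}$ for one of the countably many $g\in j^{-1}(V)$.
\end{proof}

\subsection{Polish groups}

Let $\bW$ be the homeomorphism group of the Hilbert cube. By Uspenskii's theorem~\cite[Theorem~9.18]{Kec}, every Polish group is topologically isomorphic to a closed subgroup of $\bW$. Thus $\Subg{\bW}$ serves as the space of Polish groups, and topological embeddability and isomorphism are analytic relations on it (see~\cite{FerLouRos}).

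\begin{theorem}\label{thm:polish}
Topological embeddability between Polish groups is invariantly universal with respect to topological isomorphism. The witnessing Borel sets can be taken to consist of discrete torsion-free metabelian groups.
\end{theorem}

\begin{proof}
Let $(V_n)_n$ be a basis of open neighborhoods of the identity of $\bW$. By density, $\bH$ is discrete if and only if
\[
\exists n\,\forall k\,\bigl(\psi_k(\bH)\in V_n\Rightarrow\psi_k(\bH)=1\bigr).
\]
So the set $Z$ of infinite discrete members of $\Subg{\bW}$ is Borel. Let $j$ be a topological isomorphism of the discrete group $\Aff$ onto a closed subgroup of $\bW$. Each $j[G_c]$ is then closed, infinite and discrete, and Lemma~\ref{lem:transfer} applies. This proves the theorem, because $Z$ is invariant under topological isomorphism, and the topological embeddings between its members are just the injective homomorphisms.
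\end{proof}

\subsection{Separable groups with a bounded bi-invariant metric}

Fix a real $K>0$, and call \emph{$K$-group} a separable group with a complete bi-invariant metric bounded by $K$. Doucha~\cite[Theorem~1.1]{Dou} constructed a $K$-group $(\bD_K,d_K)$ such that every $K$-group is isometrically isomorphic to one of its closed subgroups. Following~\cite{CalMot}, we take $\Subg{\bD_K}$ as the space of $K$-groups, with the analytic relations of isometric embeddability and isometric isomorphism.

\begin{theorem}\label{thm:metric}
For every $K>0$, isometric embeddability between $K$-groups is invariantly universal with respect to isometric isomorphism.
\end{theorem}

\begin{proof}
Let $Z$ consist of the infinite $\bH\in\Subg{\bD_K}$ on which $d_K$ takes only the values $0$ and $K$. This can be tested on the points $\psi_k(\bH)$, so $Z$ is Borel. With the $\{0,K\}$-valued metric, $\Aff$ is a $K$-group, so there is an isometric embedding $j\colon\Aff\to\bD_K$, and Lemma~\ref{lem:transfer} applies with $\bW=\bD_K$. Again this is enough: $Z$ is invariant under isometric isomorphism, and every injective homomorphism between its members is isometric.
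\end{proof}

We close with the formulation in continuous logic. Let $\LL$ have the distance symbol $d$ and a ternary predicate $M$, both bounded by $K$, with $M$ being $1$-Lipschitz in each argument. A $K$-group becomes an $\LL$-structure by setting $M(g,g',g'')=d(gg',g'')$. A separable $\LL$-structure is coded by the values of $d$ and $M$ on a dense sequence. By the continuous Lopez-Escobar theorem of~\cite{BenDouNieTsa}, every bounded isomorphism-invariant Borel function on the space of codes is the value of an $\LL_{\omega_1\omega}$-sentence. In particular, every invariant Borel set of codes is the set of codes for models of such a sentence.

\begin{theorem}\label{thm:cont}
For every $K>0$, each analytic quasi-order $R$ is Borel bi-reducible with embeddability between the separable models of some $\LL_{\omega_1\omega}$-sentence of continuous logic, all of which are $K$-groups.
\end{theorem}

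\begin{proof}
Let $Z$ be the set of codes in which $d$ and $M$ take values in $\{0,K\}$, the quotient of $\NN$ by the relation $d=0$ is infinite, and $M=0$ defines the graph of a group operation on it. This is an invariant Borel set. It codes the countably infinite groups with the $\{0,K\}$-valued metric, and the embeddings between these structures are the injective homomorphisms. Deleting repetitions gives a Borel map $h\colon Z\to X_{Gp}$ computing the underlying group, and equipping a group with this metric gives a Borel map $X_{Gp}\to Z$. So if $B$ is as in Theorem~\ref{thm:main}, embeddability on the invariant Borel set $h^{-1}(B)$ is Borel bi-reducible with ${\embeds_{Gp}\restriction B}$, and hence with $R$. Any sentence defining $h^{-1}(B)$ is as required.
\end{proof}

\end{document}
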